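\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\newcommand{\kk}{\Bbbk}
\newcommand{\pa}{\partial}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\HR}{HR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\centerline{\Large\bf Formal smoothness and Representation schemes}
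\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the converse of the Kontsevich--Rosenberg principle for smoothness. We construct a one-relator algebra that is not formally smooth, although its derived representation scheme with coefficients in any finite dimensional algebra is an affine space. This answers a question of G.~Li in the negative. The algebra is a residually finite dimensional domain of weak global dimension one.

We then show that the converse becomes true once degrees are taken into account. Let $A$ be a finitely presented algebra in which $1$ is not a sum of commutators, and let $\delta_n$ be the least degree of a certificate of smoothness for $\Rep_n(A)$. If $A$ is formally smooth then $\delta_n$ is bounded; otherwise $\delta_n\geq n-\mathrm{const}$ for every $n$. Our example shows that linear growth does occur.
\end{abstract}

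\section{Introduction}
The ground field $\kk$ has characteristic zero, and unadorned tensor products are taken over $\kk$. Algebras are associative and have a unit, which is respected by homomorphisms and modules.

\subsection{}
An algebra $A$ is called \emph{formally smooth} if homomorphisms out of $A$ lift along nilpotent extensions. Equivalently, the Hochschild group $H^2(A,W)$ vanishes for every bimodule $W$, see \cite{CQ}. Kontsevich and Rosenberg \cite{KR} proposed to regard finitely generated formally smooth algebras as noncommutative smooth affine varieties. Their guiding principle is that a structure on $A$ should induce the corresponding commutative structure on all the representation schemes $\Rep_n(A)$. Formal smoothness passes this test, since it makes these schemes smooth.

One would like to go backwards, and recognize formal smoothness from representations. Smoothness of all the $\Rep_n(A)$ is not enough. The Weyl algebra has no finite dimensional representations at all, and those of $U(\mathfrak{sl}_2)$ are rigid; see \cite{AGV} for more examples. Vanishing of the higher homology of the derived representation schemes of \cite{BKR} is not enough either, as the quantum plane shows \cite{BFR}. Recently Li \cite{Li} replaced matrix algebras by arbitrary finite dimensional algebras $M$, and found that the resulting homology $\HR_\bullet(A,M)$ does detect the singularities of the quantum plane and of the Jordan plane. Question~1 of \cite{Li} asks whether $A$ must be formally smooth if, for every $M$, the scheme $\Rep_M(A)$ is nonempty and $\HR_{>0}(A,M)=0$.

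We show that the answer is no. A counterexample is
\begin{equation}\label{example}
A_\star=\kk\langle x_1,x_2,y_1,y_2,z\rangle\big/\bigl([x_1,y_1]+[x_2,y_2]+(1-[x_1,x_2])\,z\bigr).
\end{equation}
The failure is not caused by a shortage of representations. They separate the elements of $A_\star$, and each $\Rep_M(A_\star)$ is an affine space of the same dimension as for a free algebra of rank four. A variant of the construction defeats even infinite dimensional noetherian coefficients.

There is, however, a correct converse. Smoothness of a commutative scheme can be certified by polynomial identities, and one may ask for their degree. We prove that, as soon as $1\notin[A,A]$, a finitely presented algebra $A$ is formally smooth if and only if the schemes $\Rep_n(A)$ have certificates of bounded degree. In fact, a certificate of degree a little less than $n$, for a single $n$, is enough.

\subsection{Euler derivations.}
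The certificates in question have the same form in the commutative and in the noncommutative setting. Let $P$ be either a free algebra or a polynomial algebra, on finitely many variables, and let $I\subset P$ be the ideal generated by $r_1,\ldots,r_l$.

\begin{defn}
A derivation $\theta:P\to P$ is an \emph{Euler derivation} for $I$ if $\theta(P)\subset I$ and $\theta(r_j)-r_j\in I^2$ for all $j$.
\end{defn}

The following criterion is standard.

\begin{lem}\label{euler}
The algebra $P/I$ is formally smooth (in the polynomial case, smooth) if and only if $I$ has an Euler derivation.
\end{lem}

\begin{proof}
The homomorphisms $P\to P/I^2$ that lift the projection to $P/I$ are the maps $p\mapsto p-\theta(p)$, where $\theta:P\to I/I^2$ is a derivation. Every such $\theta$ lifts to a derivation $P\to I$, since it is determined by arbitrary values on the variables. Hence an Euler derivation exists exactly when $P/I^2\to P/I$ has an algebra section.

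The lifting property provides such a section. Conversely, let $N\subset C$ be a square zero ideal, with $C$ commutative in the polynomial case. A homomorphism $P/I\to C/N$ lifts to a map $P\to C$, which kills $I^2$. Composing with the section gives a lift $P/I\to C$.
\end{proof}

\subsection{Plan of the paper.}
In \S2 we attach a one-relator algebra $A_B$ to any finitely presented algebra $B$, and study its Jacobian by means of double derivations. Section 3 collects what we need about representation schemes and defines the numbers $\delta_n$. The two main theorems are stated in \S4 and proved in \S5. The last section deals with infinite dimensional coefficients and with undecidability.

\section{A family of one-relator algebras}
\subsection{The Jacobian complex.}\label{jac_sec}
Let $T=\kk\langle t_1,\ldots,t_s\rangle$, and give $T\otimes T$ its outer bimodule structure. We write $\pa/\pa t_a:T\to T\otimes T$ for the double derivation with $\pa t_b/\pa t_a=\delta_{ab}\,1\otimes1$. For $A=T/(r_1,\ldots,r_l)$ there is an exact sequence of $A$-bimodules, see \cite{BD}, \cite[\S2]{CQ},
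\begin{equation}\label{jac}
(A\otimes A)^{l}\stackrel{\mathsf J}\longrightarrow(A\otimes A)^{s}\longrightarrow A\otimes A\longrightarrow A\longrightarrow0.
\end{equation}
The map $\mathsf J$ takes the $j$-th generator to $(\pa r_j/\pa t_a)_a$, and the next map takes the $a$-th generator to $t_a\otimes1-1\otimes t_a$. The presentation is called \emph{aspherical} if $\mathsf J$ is injective. In that case \eqref{jac} is a free bimodule resolution of $A$.

\subsection{The algebra $A_B$.}
Let $F=\kk\langle x_1,\ldots,x_d\rangle$ and $B=F/J$, where $J$ is the ideal generated by $g_1,\ldots,g_m$. We regard the presentation as part of the data, and put
\begin{equation}\label{AB}
A_B=\kk\langle x_1,\ldots,x_d,\,y_1,\ldots,y_d,\,z_1,\ldots,z_m\rangle/(f),\qquad
f=\sum_i[x_i,y_i]+\sum_jg_jz_j .
\end{equation}
The first sum is the noncommutative moment map that defines preprojective algebras, cf.\ \cite{CBH}, \cite{CBEG}. We have
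\begin{equation}\label{partials}
\pa f/\pa y_i=x_i\otimes1-1\otimes x_i,\qquad \pa f/\pa z_j=g_j\otimes1 .
\end{equation}

\begin{defn}
We call $B$ \emph{pointless} if it has no nonzero finite dimensional module.
\end{defn}

By duality it does not matter whether left or right modules are meant. The zero algebra is pointless. So is the Weyl algebra $\kk\langle x_1,x_2\rangle/(1-[x_1,x_2])$, as one sees by taking traces, and for it $A_B=A_\star$.

\subsection{Two linear maps.}
The derivatives \eqref{partials} act in two ways. For an $F$-bimodule $W$ they give the map
$$L_W:\ W^{d+m}\to W,\qquad (w_i;u_j)\mapsto\sum_i[x_i,w_i]+\sum_jg_ju_j .$$
For a right $F$-module $V'$ and a left $F$-module $V$ they give the map
$$\pa_{V',V}:\ V'\otimes V\to(V'\otimes V)^{d+m},\qquad
v'\otimes v\mapsto(v'x_i\otimes v-v'\otimes x_iv\,;\ v'g_j\otimes v).$$

\begin{lem}\label{onto}
The image of $L_W$ is $[F,W]+JW$. In particular, $L_W$ is surjective if $B$ is pointless and $\dim W<\infty$.
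\end{lem}

\begin{proof}
For a word $a=x_{i_1}\cdots x_{i_q}$ and $w\in W$ we have the telescoping sum
\begin{equation}\label{tele}
aw-wa=\sum_{p=1}^q\,[\,x_{i_p},\ x_{i_{p+1}}\cdots x_{i_q}\,w\,x_{i_1}\cdots x_{i_{p-1}}].
\end{equation}
Thus the image contains $[F,W]$. It contains $JW$ because
\begin{equation}\label{move}
a\,g_j\,b\,w=g_j\,(bwa)+[a,\,g_jbw].
\end{equation}
The opposite inclusion is clear. If $\dim W<\infty$, then $W/JW$ is a finite dimensional $B$-module, which gives the last claim.
\end{proof}

The next lemma uses a familiar observation about Casimir elements: their tensor factors span finite dimensional modules.

\begin{lem}\label{into}
If $B$ is pointless, then $\pa_{V',V}$ is injective for all $V'$ and $V$.
\end{lem}

\begin{proof}
Let $\sum_av'_a\otimes v_a$ be in the kernel, with the $v_a$ linearly independent, and let $V'_0$ be the span of the $v'_a$. The equations $\sum v'_ax_i\otimes v_a=\sum v'_a\otimes x_iv_a$ give $V'_0x_i\subset V'_0$. The equations $\sum v'_ag_j\otimes v_a=0$ give $V'_0g_j=0$. So $V'_0$ is a finite dimensional right $B$-module, and $V'_0=0$.
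\end{proof}

\begin{prop}\label{homol}
Let $B$ be pointless and $A=A_B$.

{\sf(i)} The presentation \eqref{AB} is aspherical, and $\Tor_2^A(V',V)=0$ for all $A$-modules $V',V$.

{\sf(ii)} For every $A$-bimodule $W$, the group $H^2(A,W)$ is a quotient of $W/([F,W]+JW)$. The two are equal if all $y_i,z_j$ act on $W$ by zero on both sides.
\end{prop}

\begin{proof}
By \eqref{partials}, the components of $V'\otimes_A\mathsf J\otimes_AV$ that correspond to the $y_i$ and $z_j$ form the map $\pa_{V',V}$. Hence $V'\otimes_A\mathsf J\otimes_AV$ is injective. The case $V'=V=A$ gives asphericity, and then the general case says that $\Tor_2^A(V',V)=0$.

It follows that $H^2(A,W)$ is the cokernel of the map $W^{2d+m}\to W$ induced by $\mathsf J$. On the summands that correspond to the $y_i$ and $z_j$ this map is $L_W$. On the other summands it vanishes if the $y_i$ and $z_j$ act by zero, because each term of each $\pa f/\pa x_i$ contains one of these letters. Now apply Lemma \ref{onto}.
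\end{proof}

\section{Representation schemes}
\subsection{Finite dimensional coefficients.}
Let $M$ be a finite dimensional algebra. The scheme $\Rep_M(A)$ represents the functor $S\mapsto\Hom_{\rm alg}(A,M\otimes S)$ on commutative algebras. For $M=\Mat_n$ it is $\Rep_n(A)$. In the same way, for a DG algebra $R$ the functor $S\mapsto\Hom(R,M\otimes S)$ on commutative DG algebras is represented by a DG algebra $R_M$. One sets
$$\HR_\bullet(A,M)=H_\bullet(R_M),$$
where $R\to A$ is any free resolution in nonnegative homological degrees, see \cite{BKR}, \cite{Li}.

\subsection{The degree of smoothness.}\label{deg_sec}
Fix a presentation $A=T/I$, $I=(r_1,\ldots,r_l)$, as in \S\ref{jac_sec}. Let $P_n=\kk[\Mat_n^s]$, and let $X=(X_1,\ldots,X_s)$ be the tuple of generic matrices. The ideal $I_n\subset P_n$ of $\Rep_n(A)$ is generated by the entries $\rho_\alpha$ of the matrices $r_j(X)$.

\begin{defn}\label{delta}
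We denote by $\delta_n(A)$ the least integer $D\geq0$ for which there is a derivation $\xi$ of $P_n$ with the following two properties:

{\sf(a)} the value of $\xi$ on each coordinate has the form $\sum_\beta p_\beta\,\rho_\beta$, with $\deg p_\beta\leq D$;

{\sf(b)} each $\xi(\rho_\alpha)-\rho_\alpha$ has the form $\sum_{\beta,\gamma}q_{\beta\gamma}\,\rho_\beta\rho_\gamma$, with $\deg q_{\beta\gamma}\leq D$.

\noindent If there is no such $D$, we put $\delta_n(A)=\infty$.
\end{defn}

By Lemma \ref{euler}, $\delta_n(A)$ is finite if and only if $\Rep_n(A)$ is smooth. The definition involves only the equations of the single commutative scheme $\Rep_n(A)$. No equivariance is required, and no compatibility between different values of $n$.

\subsection{Trace polynomials.}\label{trace_sec}
Let $\calS$ be the polynomial algebra on symbols $\tr(w)$, one for each nonempty cyclic word $w$ in $t_1,\ldots,t_s$. The algebra $T\otimes\calS$ of \emph{trace polynomials} has a basis of monomials $w_0\tr(w_1)\cdots\tr(w_q)$, and is graded by the number of occurrences of each letter. Having fixed $n$, we put $\tr(1)=n$ and obtain a linear map $\tr:T\to\calS$. Substitution of generic matrices is an algebra homomorphism $\ev:T\otimes\calS\to\Mat_n(P_n)$ that respects gradings and traces.

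We will use the fundamental theorems of Procesi \cite{P} and Razmyslov \cite{Ra} in the following form.

\begin{thm}\label{PR}
{\sf(i)} The image of $\ev$ consists of all $\GL_n$-equivariant polynomial maps $\Mat_n^s\to\Mat_n$.

{\sf(ii)} The map $\ev$ is injective on trace polynomials of total degree less than $n$.
\end{thm}

Part (ii) holds because all trace identities follow from the Cayley--Hamilton identity, which has degree $n$.

\section{Main results}
\subsection{Smooth representation schemes.}
Our first theorem says that, for pointless $B$, finite dimensional representations do not reveal whether $A_B$ is formally smooth.

\begin{thm}\label{main1}
Let $B=F/(g_1,\ldots,g_m)$ be pointless, and put $c=2d+m-1$.

{\sf(i)} The algebra $A_B$ has weak global dimension at most one. It is formally smooth if and only if $B=0$.

{\sf(ii)} The algebra $A_B$ embeds in the algebra of formal power series in $c$ noncommuting variables. In particular, it is a residually finite dimensional domain.

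{\sf(iii)} For every finite dimensional algebra $M$ we have
$$\Rep_M(A_B)\cong\mathbb A^{c\cdot\dim M},\qquad \HR_i(A_B,M)=0\quad\text{for all }\ i>0.$$
\end{thm}

Taking for $B$ the Weyl algebra, we obtain

\begin{cor}
The algebra $A_\star$ of \eqref{example} gives a negative answer to \cite[Question 1]{Li}.\qed
\end{cor}

\subsection{A gap theorem.}
We return to an arbitrary finite presentation $A=T/(r_1,\ldots,r_l)$, with all $r_j$ of degree at most $e$. Write $[A,A]$ for the linear span of the commutators.

\begin{thm}\label{main2}
Assume that $1\notin[A,A]$. Then the following are equivalent:

{\sf(i)} the algebra $A$ is formally smooth;

{\sf(ii)} the sequence $\delta_n(A)$ is bounded;

{\sf(iii)} there is at least one $n$ with $\delta_n(A)<n-2e$.
\end{thm}

Thus either $\delta_n(A)$ is bounded, or $\delta_n(A)\geq n-2e$ for all $n$. Dichotomies of this kind for uniform families of finite problems are known in proof complexity, see \cite{Ri}.

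The hypothesis holds whenever $A$ has a nonzero finite dimensional module. It cannot be dropped. Indeed, suppose that $1=\sum[a_\nu,b_\nu]+\sum u_\mu r_{j_\mu}v_\mu$ in $T$. Taking traces expresses $n$ as a combination of the $\rho_\alpha$ with coefficients of bounded degree. So $\xi=0$ satisfies Definition \ref{delta} with $D$ independent of $n$, whether or not $A$ is formally smooth. To test such an algebra one applies the theorem to $A\times\kk$, which is formally smooth exactly when $A$ is.

\subsection{Special case: the algebra $A_\star$.}
The linear lower bound has the right order of magnitude.

\begin{prop}\label{sharp}
For the presentation \eqref{example} we have $n-6\leq\delta_n(A_\star)\leq2n-1$ for all $n\geq1$.
\end{prop}

\section{Proofs}
\subsection{Proof of Theorem \ref{main1}(i).}
Write $A=A_B$. The statement about weak dimension is Proposition \ref{homol}(i). If $B=0$, then $JW=W$ for all $W$, so $H^2(A,-)=0$ by Proposition \ref{homol}(ii).

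Suppose that $B\neq0$. Let $W=B\otimes B$ with the outer bimodule structure, where $A$ acts through the homomorphism $A\to B$ that kills the $y_i$ and $z_j$. Then $JW=0$ and $H^2(A,W)=W/[F,W]$. The map $W\to B$, $b\otimes b'\mapsto b'b$, is surjective and kills $[F,W]$. Hence $H^2(A,W)\neq0$.\qed

\subsection{Proof of Theorem \ref{main1}(ii).}\label{pf_ii}
Let $E$ be the span of the $y_i$ and $z_j$. We give these letters weight one and the $x_i$ weight zero. The relation $f$ has weight one, so $A=\bigoplus_{q\geq0}A_q$ is the tensor algebra over $A_0=F$ of the bimodule $A_1$. The latter is the cokernel of the differential in the complex of $F$-bimodules
\begin{equation}\label{K}
K=\bigl[\,F\otimes F\longrightarrow F\otimes E\otimes F\,\bigr],\qquad u\otimes v\mapsto ufv,
\end{equation}
placed in degrees $1$ and $0$. For all $F$-modules $V',V$, the differential of $V'\otimes_FK\otimes_FV$ is $\pa_{V',V}$, which is injective by Lemma \ref{into}. Let $q\geq1$ and $V=A_{q-1}$. The case $V'=F$ shows that $K\otimes_FA_{q-1}$ is a free resolution of the left $F$-module $A_q$. The general case then gives $\Tor_1^F(V',A_q)=0$, so $A_q$ is a flat left $F$-module.

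Put $G=\kk\langle\!\langle x_1,\ldots,x_d\rangle\!\rangle$. By flatness, $A_q\to G\otimes_FA_q$ is injective. Some $g_j$ has a nonzero constant term, since otherwise $x_i\mapsto0$ would define a one-dimensional $B$-module. We may assume that $j=1$, so that $g_1$ is invertible in $G$. Let $U\subset E$ be the span of $y_1,\ldots,y_d,z_2,\ldots,z_m$. The $z_1$-component of the differential of $G\otimes_FK\otimes_FA_{q-1}$ is $u\otimes v\mapsto ug_1\otimes v$, which is bijective. Therefore the natural map
$$G\otimes U\otimes A_{q-1}\longrightarrow G\otimes_FA_q$$
is bijective.

Let $\widehat T$ be the power series algebra in the $c$ letters other than $z_1$. We define a homomorphism $\iota:A\to\widehat T$ that fixes these letters by
$$\iota(z_1)=-g_1^{-1}\Bigl(\sum_i[x_i,y_i]+\sum_{j\geq2}g_jz_j\Bigr).$$
It is injective on $A_0$. On $A_q$ it is the composite
$$A_q\hookrightarrow G\otimes_FA_q\cong G\otimes U\otimes A_{q-1}\xrightarrow{1\otimes1\otimes\iota}G\otimes U\otimes\widehat T\longrightarrow\widehat T .$$
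The last arrow is multiplication. It is injective because a word of positive weight factors uniquely at its first letter of weight one. By induction, $\iota$ is injective on every $A_q$. Since $\iota$ preserves weights, it is injective.

The algebra $\widehat T$ is a domain, and its truncations by degree are finite dimensional and separate its elements. This gives the remaining claims.\qed

\subsection{Proof of Theorem \ref{main1}(iii).}
Let $R$ be the free DG algebra on the $x_i,y_i,z_j$ in degree zero and one generator $\zeta$ in degree one, with $d\zeta=f$. Give $\zeta$ weight one. The part $R_q$ of weight $q$ is the $q$-th tensor power over $F$ of the complex \eqref{K}.

We claim that $R_q\to A_q$ is a quasi-isomorphism. This is clear for $q=0$. The complex $K$ is a bounded complex of free right $F$-modules, so by induction $R_q=K\otimes_FR_{q-1}$ is quasi-isomorphic to $K\otimes_FA_{q-1}$. We saw in \S\ref{pf_ii} that the latter is a resolution of $A_q$. Thus $R$ is a free resolution of $A$.

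Put $\mu=\dim M$. The DG algebra $R_M$ is the Koszul complex, over $\kk[M^{2d+m}]$, of the $\mu$ components of the map $f:M^{2d+m}\to M$. Let $\calO=\kk[M^d]$ be the algebra of functions of the $x$-variables. The tautological homomorphism $F\to M\otimes\calO$ makes $M\otimes\calO$ an $F$-bimodule. The map $f$ is linear in the remaining variables, and is given by the $\calO$-linear map
$$L=L_{M\otimes\calO}:\ (M\otimes\calO)^{d+m}\longrightarrow M\otimes\calO .$$
For each maximal ideal $\mathfrak p\subset\calO$, the bimodule $M\otimes\calO/\mathfrak p$ is finite dimensional over $\kk$. So $L$ is surjective modulo $\mathfrak p$, by Lemma \ref{onto}. By Nakayama's lemma $L$ is surjective, hence split. Its kernel is a finitely generated projective module over a polynomial ring, and is therefore free by the Quillen--Suslin theorem \cite{La}.

Consequently, after an $\calO$-linear change of the variables $y,z$, the components of $f$ become $\mu$ of the coordinates on $M^{2d+m}$. Their Koszul complex has no higher homology, and their zero scheme is an affine space of dimension $(2d+m-1)\mu$.\qed

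\subsection{Proof of Theorem \ref{main2}.}
Assume (i), and choose an Euler derivation $\theta$ of $T$ for $I$. Each $\theta(t_a)$ is a sum of terms $ur_jv$, and each $\theta(r_j)-r_j$ is a sum of terms $ur_ivr_{i'}w$. Let $\xi$ be the derivation of $P_n$ given entrywise by $\xi(X_a)=\theta(t_a)(X)$. Then $\xi(p(X))=\theta(p)(X)$ for all $p\in T$. Taking matrix entries in the above sums gives (a) and (b) of Definition \ref{delta}, with $D$ independent of $n$. So (i) implies (ii), and clearly (ii) implies (iii).

Now assume (iii). Fix $n$ and $D=\delta_n(A)$ with $D+2e<n$. We construct an Euler derivation for $I$ in three steps.

\smallskip\noindent\emph{Step 1: averaging.}
Let $H=(H_1,\ldots,H_l)$ be a tuple of new matrix variables, and write $r(X)=(r_1(X),\ldots,r_l(X))$. Definition \ref{delta} provides polynomial maps $S_a,Q_j:\Mat_n^s\times\Mat_n^l\to\Mat_n$, of degree at most $D$ in $X$, and homogeneous in $H$ of degree $1$ and $2$ respectively, such that
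\begin{equation}\label{cert}
dr_j(X)\bigl[S_1(X;r(X)),\ldots,S_s(X;r(X))\bigr]-Q_j(X;r(X))=r_j(X),\qquad j=1,\ldots,l.
\end{equation}
Here $dr_j(X)$ is the differential at $X$ of the map $r_j:\Mat_n^s\to\Mat_n$.

The tuples $(S,Q)$ of the indicated degrees form a finite dimensional rational representation of $\GL_n$, acting by conjugation on arguments and values. The left side of \eqref{cert} is a linear and equivariant function of $(S,Q)$, and the right side is invariant. Applying the Reynolds operator, we may therefore assume that all $S_a$ and $Q_j$ are equivariant maps.

By Theorem \ref{PR}(i), applied to $s+l$ matrices, they are then given by trace polynomials in $t_1,\ldots,t_s$ and new letters $h_1,\ldots,h_l$. Since $\ev$ respects the gradings, we may assume that each monomial contains at most $D$ letters $t$. We may also assume that it contains exactly one letter $h$ in the case of $S_a$, and exactly two in the case of $Q_j$.

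\smallskip\noindent\emph{Step 2: passing to the free algebra.}
Substitute $r_j$ for $h_j$, using the convention $\tr(1)=n$. We get elements $\widetilde S_a,\widetilde Q_j\in T\otimes\calS$, of degree at most $D+e$ and $D+2e$ respectively. Let $\widetilde\theta:T\to T\otimes\calS$ be the derivation with $\widetilde\theta(t_a)=\widetilde S_a$. Equation \eqref{cert} says that $\ev$ kills $\widetilde\theta(r_j)-\widetilde Q_j-r_j$. This element has degree at most $D+2e<n$. By Theorem \ref{PR}(ii),
\begin{equation}\label{free}
\widetilde\theta(r_j)-r_j=\widetilde Q_j\qquad\text{in }\ T\otimes\calS .
\end{equation}

\smallskip\noindent\emph{Step 3: removing the traces.}
Since $1\notin[A,A]$, there is a linear functional $\tau:T\to\kk$ that vanishes on $I+[T,T]$ and has $\tau(1)=n$. Let $\chi:\calS\to\kk$ be the homomorphism with $\chi(\tr w)=\tau(w)$ for nonempty words $w$. Then $\chi(\tr p)=\tau(p)$ for every $p\in T$. Consider the algebra retraction $\pi=\mathrm{id}\otimes\chi:T\otimes\calS\to T$, and the derivation $\theta=\pi\circ\widetilde\theta$ of $T$.

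Take a monomial $w_0\tr(w_1)\cdots\tr(w_q)$ of $S_a$ or $Q_j$. If a letter $h$ occurs in some $w_p$ with $p\geq1$, the substitution turns $w_p$ into an element of $I$, and so $\pi$ kills the resulting term. Otherwise all the letters $h$ occur in $w_0$. Then $\pi$ sends the resulting term into $I$ in the case of $S_a$, and into $I^2$ in the case of $Q_j$. Hence $\theta(t_a)\in I$ for all $a$, and \eqref{free} gives $\theta(r_j)-r_j\in I^2$. By Lemma \ref{euler}, $A$ is formally smooth.\qed

\subsection{Proof of Proposition \ref{sharp}.}
The algebra $A_\star$ has a one-dimensional module, is not formally smooth, and has a single relation of degree $3$. So the lower bound follows from Theorem \ref{main2}.

For the upper bound, put $g=1-[x_1,x_2]$ and $J=(g)\subset F=\kk\langle x_1,x_2\rangle$. Replacing $x_1x_2$ by $x_2x_1+1$ does not raise degrees, and it reduces every element of $F$ to a combination of the words $x_2^ix_1^j$. These words are linearly independent in the Weyl algebra. Hence an element of $J$ of degree at most $q$ is a linear combination of products $agb$, where $a,b$ are words with $\deg a+\deg b\leq q-2$.

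In the Weyl algebra, $\ad x_1$ acts on polynomials in $x_2$ by differentiation. So for $0\leq j\leq n$ the element
$$\phi_j=(\ad x_1)^n(x_2^j)-n!\,\delta_{jn}$$
lies in $J$, and it has degree at most $n+j$. Let $\sum_jc_jX_2^j=0$ be the Cayley--Hamilton identity of the generic matrix $X_2$, so that $c_n=1$ and $\deg c_j=n-j$. Applying $(\ad X_1)^n$ to it, we get $n!+\sum_jc_j\phi_j(X)=0$. Therefore
$$1=\sum\nolimits_\nu p_\nu\,a_\nu(X)\,g(X)\,b_\nu(X),\qquad \deg p_\nu+\deg a_\nu+\deg b_\nu\leq2n-2,$$
with scalar polynomials $p_\nu$ in the entries of $X=(X_1,X_2)$ and words $a_\nu,b_\nu$.

Multiply this identity on the right by a matrix variable $H$, and rewrite each term using \eqref{move} and \eqref{tele}. We obtain
$$H=[X_1,S_1(X;H)]+[X_2,S_2(X;H)]+g(X)\,S_3(X;H),$$
where the $S_i$ are linear in $H$ and have degree at most $2n-1$ in $X$. Let $Y_1,Y_2,Z$ be the generic matrices for $y_1,y_2,z$, and set $\mathbf f=f(X,Y,Z)$. The derivation given by
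$$\xi(X_i)=0,\qquad\xi(Y_i)=S_i(X;\mathbf f),\qquad\xi(Z)=S_3(X;\mathbf f)$$
satisfies $\xi(\mathbf f)=\mathbf f$. Thus Definition \ref{delta} holds with $D=2n-1$.\qed

\section{Further results}
\subsection{Infinite dimensional coefficients.}
One might try to repair the question by enlarging the class of coefficient algebras. Say that $A$ is \emph{unobstructed over} an algebra $C$ if $H^2(A,W)=0$ for every homomorphism $A\to C$ and every $C$-bimodule $W$. In that case every homomorphism $A\to C$ lifts to every nilpotent extension of $C$.

We will need a standard fact.

\begin{lem}\label{full}
Let $C$ be an algebra of at most countable dimension and $0\neq w\in C$. Then $(C*\kk\langle u,v\rangle)/(uwv-1)\neq0$.
\end{lem}

\begin{proof}
Let $V$ be a countably infinite direct sum of copies of $C$. The element $w$ acts on $V$ with rank $\dim V$, so there are linear operators $u,v$ on $V$ with $uwv=1$.
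\end{proof}

\begin{prop}\label{test}
Let $\mathcal C$ be a class of nonzero algebras.

{\sf(i)} Suppose that some nonzero finitely presented algebra $B$ has no homomorphism to the endomorphism algebra of a nonzero cyclic right module over a member of $\mathcal C$. Then there is a one-relator algebra with properties {\sf(ii)} and {\sf(iii)} of Theorem \ref{main1} that is unobstructed over every member of $\mathcal C$ and is not formally smooth.

{\sf(ii)} Suppose that every nonzero finitely presented algebra has a homomorphism to a member of $\mathcal C$. Then an algebra with a finite aspherical presentation that is unobstructed over every member of $\mathcal C$ is formally smooth.
\end{prop}

\begin{proof}
(i) Tensoring $B$ with the Weyl algebra preserves the hypothesis, so we may assume that $B$ is pointless. Let $\varphi:A_B\to C$ be a homomorphism, with $C\in\mathcal C$. The algebra $B$ acts by endomorphisms on the cyclic right module $C/\varphi(J)C$, so this module is zero. Hence $JW=W$ for every $C$-bimodule $W$. Proposition \ref{homol}(ii) and Theorem \ref{main1} show that $A_B$ is as required.

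(ii) Let $A$ have a finite aspherical presentation, and suppose that $A$ is not formally smooth. The cokernel of $\mathsf J$ is finitely presented and not projective, so it is not flat. Hence $H_2(A,N)\neq0$ for some bimodule $N$. In Sweedler notation, $H_2(A,N)$ is the space of solutions $(w_j)\in N^l$ of the equations
\begin{equation}\label{cycle}
\sum\nolimits_j(\pa r_j/\pa t_a)''\,w_j\,(\pa r_j/\pa t_a)'=0,\qquad a=1,\ldots,s.
\end{equation}
We may assume that there is a solution with $w_1\neq0$. Adjoin to $A$ free variables $w_j$ subject to \eqref{cycle}. The resulting algebra maps to the square zero extension $A\oplus N$, so $w_1\neq0$ in it. Now adjoin $u,v$ with $uw_1v=1$. By Lemma \ref{full} we get a nonzero finitely presented algebra, which maps to some $C\in\mathcal C$. The images of the $w_j$ form a nonzero solution of \eqref{cycle} in $C$. Thus $H^2(A,C^*)=H_2(A,C)^*\neq0$.
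\end{proof}

If $\mathcal C$ is closed under taking endomorphism algebras of nonzero cyclic right modules, then exactly one of the two hypotheses holds. For such classes, Proposition \ref{test} determines which ones detect formal smoothness of algebras with a finite aspherical presentation. Part (i) also applies to other classes.

\begin{cor}
There is a one-relator, residually finite dimensional domain that is unobstructed over every right noetherian algebra and is not formally smooth.
\end{cor}

\begin{proof}
Let $B$ be generated by $x_1,\ldots,x_4$ with relations $x_3x_1=x_4x_2=1$ and $x_3x_2=0$. It acts on an infinite dimensional vector space, so $B\neq0$. If $B$ acts by endomorphisms on a nonzero module, then $x_3$ is surjective and not injective. Such a module is not noetherian, so Proposition \ref{test}(i) applies.
\end{proof}

\subsection{Undecidability.}
Even when all representation schemes are known to be affine spaces, formal smoothness cannot be recognized effectively.

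\begin{prop}
Let $\kk=\mathbb Q$. There is no algorithm that decides whether a one-relator algebra, known to have properties {\sf(ii)} and {\sf(iii)} of Theorem \ref{main1}, is formally smooth.
\end{prop}

\begin{proof}
By the Novikov--Boone theorem \cite[Ch.~12]{Ro}, there is a finitely presented group $\Gamma$ with unsolvable word problem. Given a word $\gamma$ in its generators, let $B_\gamma$ be the tensor product of the Weyl algebra with
$$(\mathbb Q\Gamma*\mathbb Q\langle u,v\rangle)/(u(\gamma-1)v-1).$$
This algebra is pointless, and a finite presentation of it can be computed from $\gamma$. By Lemma \ref{full}, it is zero if and only if $\gamma=1$ in $\Gamma$. By Theorem \ref{main1}, the algebra $A_{B_\gamma}$ has the stated properties, and it is formally smooth if and only if $\gamma=1$.
\end{proof}

{\small
\begin{thebibliography}{CBEG}

\bibitem[AGV]{AGV} A. Ardizzoni, F. Galluzzi, F. Vaccarino, \emph{A new family of algebras whose representation schemes are smooth.} Ann. Inst. Fourier \textbf{66} (2016).

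\bibitem[BFR]{BFR} Yu. Berest, G. Felder, A. Ramadoss, \emph{Derived representation schemes and noncommutative geometry.} Contemp. Math. \textbf{607} (2014).

\bibitem[BKR]{BKR} Yu. Berest, G. Khachatryan, A. Ramadoss, \emph{Derived representation schemes and cyclic homology.} Adv. Math. \textbf{245} (2013).

\bibitem[BD]{BD} G. Bergman, W. Dicks, \emph{Universal derivations and universal ring constructions.} Pacific J. Math. \textbf{79} (1978).

\bibitem[CBEG]{CBEG} W. Crawley-Boevey, P. Etingof, V. Ginzburg, \emph{Noncommutative geometry and quiver algebras.} Adv. Math. \textbf{209} (2007).

\bibitem[CBH]{CBH} W. Crawley-Boevey, M. Holland, \emph{Noncommutative deformations of Kleinian singularities.} Duke Math. J. \textbf{92} (1998).

\bibitem[CQ]{CQ} J. Cuntz, D. Quillen, \emph{Algebra extensions and nonsingularity.} J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[KR]{KR} M. Kontsevich, A. Rosenberg, \emph{Noncommutative smooth spaces.} The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000. arXiv:math/9812158.

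\bibitem[La]{La} T. Y. Lam, \emph{Serre's problem on projective modules.} Springer, 2006.

\bibitem[Li]{Li} G. Li, \emph{Derived representation schemes with arbitrary coefficients and associative smoothness.} arXiv:2607.19654.

\bibitem[P]{P} C. Procesi, \emph{The invariant theory of $n\times n$ matrices.} Adv. Math. \textbf{19} (1976).

\bibitem[Ra]{Ra} Yu. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero.} Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974).

\bibitem[Ri]{Ri} S. Riis, \emph{A complexity gap for tree resolution.} Comput. Complexity \textbf{10} (2001).

\bibitem[Ro]{Ro} J. Rotman, \emph{An introduction to the theory of groups.} Fourth edition, Springer, 1995.

\end{thebibliography}}

\end{document}
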